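# A one-factorization proof of the entropic transport formulas for free convolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arizmendi and Johnston proved that the logarithmic potentials of free additive convolution, free multiplicative convolution and free compression are values of entropic optimal transport problems. We prove all three formulas directly from the definition of freeness. The intermediate value theorem factors the relevant kernel as $\alpha(x)(1+u(x)v(y))\beta(y)$, with $u$ and $v$ centered. In independent variables, the middle factor is the density of the optimal coupling. In free variables, it has determinant one. Both sides of each formula therefore equal $\int\log\alpha\,d\mu+\int\log\beta\,d\nu$. A short induction gives the version for several measures.

## 1. The theorem

All measures are compactly supported probability measures. Write $I_\mu=[E_\mu^-,E_\mu^+]$ for the convex hull of the support of a measure $\mu$ on $\mathbb R$. Let $H$ denote relative entropy. For a measurable function $F$ that is bounded on the product of the supports, put

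$$
\mathcal E(F;\mu_1,\dots,\mu_d)=\sup_\Pi\Big\{\int F\,d\Pi-H(\Pi\mid\mu_1\otimes\dots\otimes\mu_d)\Big\},
$$

where $\Pi$ runs over all couplings of $\mu_1,\dots,\mu_d$.

We use the standard definitions of the free operations [NS]. Let $a,b$ be free self-adjoint elements, with laws $\mu,\nu$, of a unital $C^*$-algebra with a faithful tracial state $\varphi$. Their spectra are the supports of $\mu$ and $\nu$.

- $\mu\boxplus\nu$ is the law of $a+b$.
- If $b\ge0$, then $\mu\boxtimes\nu$ is the law of $b^{1/2}ab^{1/2}$.
- If $b=p$ is a projection of trace $\tau\in(0,1]$, then $[\mu]_\tau$ is the law of $pap$ in the corner algebra with unit $p$ and state $\varphi/\tau$.

These are the operations that describe sums, products and minors of large unitarily invariant random matrices [V]. The only property of freeness we need is a special case of its definition: for continuous functions $u,v$,

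$$
\int u\,d\mu=\int v\,d\nu=0\quad\Longrightarrow\quad \varphi\big((u(a)v(b))^j\big)=0\quad\text{for all } j\ge1. \tag{1}
$$

**Theorem 1** (Arizmendi–Johnston [AJ, Theorem 1.1]).

(a) *If $z>E_\mu^++E_\nu^+$, then*
$$\int\log(z-x)\,(\mu\boxplus\nu)(dx)=\mathcal E\big(\log(z-x-y);\mu,\nu\big).$$

(b) *If $\nu$ is supported on $[0,\infty)$ and $z>\max\{xy:x\in I_\mu,\ y\in I_\nu\}$, then*
$$\int\log(z-x)\,(\mu\boxtimes\nu)(dx)=\mathcal E\big(\log(z-xy);\mu,\nu\big).$$

(c) *If $\tau\in(0,1]$, $z>E_\mu^+$, and $\nu_{\rm uni}$ is Lebesgue measure on $[0,1]$, then*
$$\tau\int\log(z-x)\,[\mu]_\tau(dx)=\mathcal E\big(\mathbf 1_{\{y>1-\tau\}}\log(z-x);\mu,\nu_{\rm uni}\big).$$

*The range in (b).* Our threshold is the one in [AJ, Theorem 2.2]. In [AJ, Theorem 1.1] the upper bound for $xy$ is printed as $\max\{E_\mu^+E_\nu^+,E_\mu^-E_\nu^-\}$. The two agree when $E_\mu^+\ge0$, but in general the second entry should read $E_\mu^+E_\nu^-$. For example, take $\mu=\frac14\delta_{-2}+\frac34\delta_{-1}$ and $\nu=\frac34\delta_1+\frac14\delta_2$. The printed bound allows $z=-3/2$, where $z-xy$ is negative with probability at least $1/2$ under every coupling.

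### Previous work

The proof in [AJ], which is the only one I know of in the literature, computes the growth rate of an expected characteristic polynomial in two ways. It combines:

- the quadrature formulas of Marcus, Spielman and Srivastava [MSS];
- the convergence of finite free convolutions to free convolutions [AP, AGP];
- a large deviation principle for random permutations [KKRW], together with Varadhan's lemma.

Sections 6 and 7 of [AJ] then solve the transport problems and recover the subordination equations and the $R$- and $S$-transform rules. One could run those calculations backwards, starting from subordination theory [B, BB]. That route imports a subordination theorem for each operation and needs control of the subordination functions on the real axis.

For the additive potential, Belius, Concetti and Genovese [BCG] derive a different, one-parameter variational formula from the $R$-transform. Their formula holds up to the edge of the support.

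### What is new

The contribution of this paper is a proof that uses no random matrices, finite free probability, large deviations, transforms or subordination, and no existence theorem for optimal couplings. It treats the three operations at once, through the following statement.

For invertible $T$, let
$$L(T)=\tfrac12\varphi(\log T^*T)$$
be the logarithm of the Fuglede–Kadison determinant [FK].

**Theorem 2.** *Let $I,J$ be compact intervals containing the supports of $\mu,\nu$. Let*
$$K(x,y)=k_0+k_1x+k_2y+k_3xy$$
*have real coefficients and be strictly positive on $I\times J$. Then $K(a,b)=k_0+k_1a+k_2b+k_3ab$ is invertible, and*
$$L(K(a,b))=\mathcal E(\log K;\mu,\nu).$$

The proof works directly at the given kernel, with no expansion at $z=\infty$. Point masses, measures of mean zero, and values $z\le0$ need no separate treatment.

Several ingredients have precedents. Reducing to a product of centered free elements is Haagerup's device for the $R$- and $S$-transforms [H], developed by Lehner [L]. Spectra and determinants associated with such products are studied in [HL, BL]. Step 2 below is the standard verification argument for entropy minimizers [C], and the optimal coupling is the one found in [AJ], in different parameters. Step 1 rests on the fact that $K$ has rank at most two, a feature also used for finite free convolutions in [KSY]. The new observation is that a single factorization evaluates both sides of the theorem. No result from these papers is assumed.

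## 2. Three facts about the determinant

The function $L$ is norm continuous on the invertible elements, and $L(P)=\varphi(\log P)$ when $P$ is positive and invertible. The following facts are standard [FK] and do not involve freeness. We include their proofs for completeness.

**Lemma 3.**

(i) *Along a $C^1$ path of invertible elements, $\frac{d}{dt}L(T_t)=\operatorname{Re}\varphi(T_t^{-1}T_t')$.*

(ii) *If $P,T,Q$ are invertible and $P,Q$ are positive, then $L(PTQ)=L(P)+L(T)+L(Q)$.*

(iii) *If $B\ge0$, $r\in\mathbb R$, and both $r+AB$ and $r+B^{1/2}AB^{1/2}$ are invertible, then $L$ takes the same value on them.*

*Proof.* (i) Put $P_t=T_t^*T_t$ and differentiate
$$\log P_t=\int_0^\infty\big((1+s)^{-1}-(P_t+s)^{-1}\big)\,ds.$$
This is allowed because the differentiated integrand is $O((1+s)^{-2})$, locally uniformly in $t$. Since $\varphi$ is a trace,
$$\frac{d}{dt}\varphi(\log P_t)=\int_0^\infty\varphi\big((P_t+s)^{-2}P_t'\big)\,ds=\varphi(P_t^{-1}P_t')=2\operatorname{Re}\varphi(T_t^{-1}T_t').$$

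(ii) By (i), $L(P^tTQ^t)$ has constant derivative $\varphi(\log P)+\varphi(\log Q)$.

(iii) If $B$ is invertible, apply (ii) to $r+AB=B^{-1/2}(r+B^{1/2}AB^{1/2})B^{1/2}$. In general, replace $B$ by $B+\varepsilon$ and let $\varepsilon\downarrow0$. ∎

## 3. Proof of Theorem 2

### Step 1. Factor the kernel

For $n\in J$, let $m(n)\in I$ be the mean of the probability measure proportional to $\mu(dx)/K(x,n)$. The continuous function
$$n\longmapsto\int\frac{y-n}{K(m(n),y)}\,\nu(dy)$$
is nonnegative at the left endpoint of $J$ and nonpositive at the right endpoint. Fix a zero $n$, and put $m=m(n)$. With $D=k_0k_3-k_1k_2$, define
$$\alpha(x)=K(x,n),\qquad \beta(y)=\frac{K(m,y)}{K(m,n)},\qquad u(x)=\frac{D\,(x-m)}{K(x,n)},\qquad v(y)=\frac{y-n}{K(m,y)}.$$
Then $\alpha>0$ on $I$ and $\beta>0$ on $J$. The choice of $m$ and $n$ gives
$$\int u\,d\mu=\int v\,d\nu=0. \tag{2}$$

Expanding both sides shows that
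$$K(m,n)\,K(x,y)=K(x,n)\,K(m,y)+D\,(x-m)(y-n).$$
In each product $x$ stands to the left of $y$, so this identity also holds with $a,b$ in place of $x,y$. Writing $U=u(a)$ and $V=v(b)$, we obtain
$$K(x,y)=\alpha(x)\big(1+u(x)v(y)\big)\beta(y),\qquad K(a,b)=\alpha(a)\,(1+UV)\,\beta(b). \tag{3}$$

We show that both sides of Theorem 2 equal
$$C=\int\log\alpha\,d\mu+\int\log\beta\,d\nu.$$

### Step 2. The transport value is $C$

By (3), the continuous function $w(x,y)=1+u(x)v(y)$ is strictly positive on $I\times J$. By (2), the measure $\Pi_*=w\cdot(\mu\otimes\nu)$ is a coupling of $\mu$ and $\nu$.

Since $\log w$ is bounded, every coupling $\Pi$ satisfies
$$H(\Pi\mid\mu\otimes\nu)=H(\Pi\mid\Pi_*)+\int\log w\,d\Pi,$$
where both sides may be $+\infty$. Also $\int\log K\,d\Pi=C+\int\log w\,d\Pi$, by (3). Hence
$$\int\log K\,d\Pi-H(\Pi\mid\mu\otimes\nu)=C-H(\Pi\mid\Pi_*).$$
The supremum is therefore $C$, and it is attained exactly at $\Pi_*$.

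### Step 3. The log-determinant is $C$

By (3) and Lemma 3(ii), it suffices to show that $1+UV$ is invertible and that $L(1+UV)=0$.

We first show that $1+tUV$ is invertible for each $t\in[0,1]$. On $I\times J$ we have
$$1+tu(x)v(y)=1-t+tw(x,y)>0.$$
So $1+ctu>0$ on $I$ when $c=\min_Jv$. By compactness, this remains true for some $c<\min_Jv$, which we fix. Put $f=tu/(1+ctu)$ and $g=1/(v-c)$. Multiplying out gives
$$
\begin{aligned}
1+tu(x)v(y)&=(1+ctu(x))\,\big(f(x)+g(y)\big)\,(v(y)-c),\\
1+tUV&=(1+ctU)\,\big(f(a)+g(b)\big)\,(V-c).
\end{aligned}
$$
The first line shows that $\min_If+\min_Jg>0$. Since $f(a)+g(b)\ge\min_If+\min_Jg$, all three factors in the second line are invertible.

It follows that
$$h(t)=\varphi\big((1+tUV)^{-1}UV\big)$$
is analytic on an open interval containing $[0,1]$. For small $t$, the Neumann series together with (1) and (2) gives
$$h(t)=\sum_{j\ge1}(-t)^{j-1}\varphi\big((UV)^j\big)=0.$$
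So $h$ vanishes on all of $[0,1]$. By Lemma 3(i), $L(1+UV)=\int_0^1\operatorname{Re}h(t)\,dt=0$. ∎

## 4. Proof of Theorem 1

**Sums and products.** Let $(\odot,\boxdot)$ stand for $(+,\boxplus)$ or $(\times,\boxtimes)$. In the second case assume $b\ge0$. Put $S=a+b$ or $S=b^{1/2}ab^{1/2}$, respectively.

The spectrum of $S$ lies in the interval $I_\mu\odot I_\nu=\{x\odot y:x\in I_\mu,\ y\in I_\nu\}$. This is clear for sums, and for products it follows from $E_\mu^-\,b\le S\le E_\mu^+\,b$.

Let $\ell$ be a real affine function that is strictly positive on $I_\mu\odot I_\nu$. Then $\ell(S)$ is positive and invertible, and Theorem 2 applies to $K(x,y)=\ell(x\odot y)$. Thus
$$\int\log\ell\;d(\mu\boxdot\nu)=L(\ell(S))=L(\ell(a\odot b))=\mathcal E\big(\log\ell(x\odot y);\mu,\nu\big). \tag{4}$$
The middle equality is trivial for sums and is Lemma 3(iii) for products. Taking $\ell(s)=z-s$ proves (a) and (b).

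**Compression.** Let $b=p$ be a projection of trace $\tau$, so that $\nu=(1-\tau)\delta_0+\tau\delta_1$. The kernel
$$K(x,y)=1+(z-1-x)y=(1-y)+(z-x)y$$
is strictly positive on $I_\mu\times[0,1]$. Step 3 and Lemma 3(iii), with $r=1$, $A=z-1-a$ and $B=p$, give
$$C=L(K(a,p))=L\big(1-p+p(z-a)p\big)=\tau\int\log(z-x)\,[\mu]_\tau(dx).$$

Put $\chi(y)=\mathbf 1_{\{y>1-\tau\}}$. Then $\log K(x,\chi(y))=\chi(y)\log(z-x)$, which is the function in (c). Under $\nu_{\rm uni}$, the variable $\chi$ has law $\nu$. Hence Step 2 applies verbatim with $\nu_{\rm uni}$, $v\circ\chi$ and $\beta\circ\chi$ in place of $\nu$, $v$ and $\beta$. It shows that the right side of (c) equals the same constant $C$. ∎

## 5. Several measures

The proof of Theorem 1 is now complete. We deduce its multivariate extension from (4). The case $\ell(s)=z-s$ of the next statement is [AJ, Theorem 2.2].

**Theorem 4.** *Let $\mu_1,\dots,\mu_d$ be given. In the multiplicative case, assume that $\mu_2,\dots,\mu_d$ are supported on $[0,\infty)$. If $\ell$ is affine and strictly positive on $I_{\mu_1}\odot\dots\odot I_{\mu_d}$, then*
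$$\int\log\ell\;d(\mu_1\boxdot\dots\boxdot\mu_d)=\mathcal E\big(\log\ell(x_1\odot\dots\odot x_d);\mu_1,\dots,\mu_d\big).$$

We use a special case of entropic duality, which we prove directly. Below, $q_j$ ranges over the strictly positive continuous functions on the support of $\mu_j$ with $\int q_j\,d\mu_j=1$. We write $\bar q_j=\int xq_j(x)\,\mu_j(dx)\in I_{\mu_j}$.

**Lemma 5.** *Let $d\ge1$. If $K$ is affine in each variable and strictly positive on $\prod_jI_{\mu_j}$, then*
$$\mathcal E(\log K;\mu_1,\dots,\mu_d)=\min_{q_1,\dots,q_d}\Big\{\log K(\bar q_1,\dots,\bar q_d)-\sum_j\int\log q_j\,d\mu_j\Big\}.$$

*Proof.* Call the expression in braces $\Phi(q)$. Since $K$ is affine in each variable,
$$Q_q(dx)=\frac{K(x_1,\dots,x_d)}{K(\bar q_1,\dots,\bar q_d)}\prod_jq_j(x_j)\,\mu_j(dx_j)$$
is a probability measure. As in Step 2, every coupling $\Pi$ satisfies
$$\int\log K\,d\Pi-H(\Pi\mid\mu_1\otimes\dots\otimes\mu_d)=\Phi(q)-H(\Pi\mid Q_q).$$
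So the transport value is at most $\Phi(q)$, with equality if $Q_q$ is a coupling. It remains to find one such $q$.

For $m\in\prod_jI_{\mu_j}$, take $q_j(x_j)$ proportional to $1/K(m_1,\dots,m_{j-1},x_j,m_{j+1},\dots,m_d)$. The map $m\mapsto(\bar q_1,\dots,\bar q_d)$ is a continuous map of this box into itself. By Brouwer's theorem it has a fixed point. At that point, the $j$th marginal of $Q_q$ has $\mu_j$-density
$$q_j(x_j)\,\frac{K(m_1,\dots,m_{j-1},x_j,m_{j+1},\dots,m_d)}{K(m)}.$$
This density is constant, so it equals $1$. Hence $Q_q$ is a coupling. ∎

*Proof of Theorem 4.* For $d=1$ the only coupling is $\mu_1$, and there is nothing to prove. Let $d\ge2$. Minimizing first over $q_1,\dots,q_{d-1}$ in Lemma 5 gives
$$\mathcal E(\log K;\mu_1,\dots,\mu_d)=\min_{q_d}\Big\{\mathcal E\big(\log K(\,\cdot\,,\bar q_d);\mu_1,\dots,\mu_{d-1}\big)-\int\log q_d\,d\mu_d\Big\}. \tag{5}$$

Put $\lambda=\mu_1\boxdot\dots\boxdot\mu_{d-1}$. By Section 4, it is supported in $I_{\mu_1}\odot\dots\odot I_{\mu_{d-1}}$. On that interval, the function $s\mapsto\ell(s\odot\bar q_d)$ is affine and strictly positive. Therefore
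$$
\begin{aligned}
\mathcal E\big(\log\ell(x_1\odot\dots\odot x_d);\mu_1,\dots,\mu_d\big)
&=\min_{q_d}\Big\{\int\log\ell(s\odot\bar q_d)\,\lambda(ds)-\int\log q_d\,d\mu_d\Big\}\\
&=\mathcal E\big(\log\ell(s\odot y);\lambda,\mu_d\big)\\
&=\int\log\ell\;d(\lambda\boxdot\mu_d).
\end{aligned}
$$
The first equality is (5) combined with the induction hypothesis. The second is (5) for the pair $\lambda,\mu_d$. The third is (4). ∎

**Remark.** For $K=z-x-y$, put $\omega_\mu=z-n$ and $\omega_\nu=z-m$, with $m,n$ as in Step 1. The centering conditions (2) become
$$\int\frac{\mu(dx)}{\omega_\mu-x}=\int\frac{\nu(dy)}{\omega_\nu-y}=\frac1{\omega_\mu+\omega_\nu-z}.$$
These are the subordination equations at the real point $z$. The proof thus produces a solution of them, along with the explicit optimal coupling and its uniqueness.

## References

[AGP] O. Arizmendi, J. Garza-Vargas, D. Perales, *Finite free cumulants: multiplicative convolutions, genus expansion and infinitesimal distributions*, Trans. Amer. Math. Soc. 376 (2023).

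[AJ] O. Arizmendi, S. G. G. Johnston, *Free probability via entropic optimal transport*, arXiv:2309.12196.

[AP] O. Arizmendi, D. Perales, *Cumulants for finite free convolution*, J. Combin. Theory Ser. A 155 (2018).

[B] P. Biane, *Processes with free increments*, Math. Z. 227 (1998).

[BB] S. T. Belinschi, H. Bercovici, *A new approach to subordination results in free probability*, J. Anal. Math. 101 (2007).

[BCG] D. Belius, F. Concetti, G. Genovese, *Variational formula for the logarithmic potential of free additive convolutions*, arXiv:2506.19064.

[BL] P. Biane, F. Lehner, *Computation of some examples of Brown's spectral measure in free probability*, Colloq. Math. 90 (2001).

[C] I. Csiszár, *I-divergence geometry of probability distributions and minimization problems*, Ann. Probab. 3 (1975).

[FK] B. Fuglede, R. V. Kadison, *Determinant theory in finite factors*, Ann. of Math. 55 (1952).

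[H] U. Haagerup, *On Voiculescu's R- and S-transforms for free non-commuting random variables*, in Free Probability Theory, Fields Inst. Commun. 12 (1997).

[HL] U. Haagerup, F. Larsen, *Brown's spectral distribution measure for R-diagonal elements in finite von Neumann algebras*, J. Funct. Anal. 176 (2000).

[KKRW] R. Kenyon, D. Král', C. Radin, P. Winkler, *Permutations with fixed pattern densities*, Random Structures Algorithms 56 (2020).

[KSY] D. Kunisky, D. A. Spielman, X. Yu, *Inequalities for rank-two permanents and finite free convolutions*, arXiv:2608.28520.

[L] F. Lehner, *On the computation of spectra in free probability*, J. Funct. Anal. 183 (2001).

[MSS] A. W. Marcus, D. A. Spielman, N. Srivastava, *Finite free convolutions of polynomials*, Probab. Theory Related Fields 182 (2022).

[NS] A. Nica, R. Speicher, *Lectures on the Combinatorics of Free Probability*, Cambridge University Press, 2006.

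[V] D. Voiculescu, *Limit laws for random matrices and free products*, Invent. Math. 104 (1991).
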